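\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assD}{Assumption D}
\newtheorem{remark}{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cF{\mathcal F}\def\cS{\mathcal S}\def\eps{\varepsilon}
\def\1{\mathbf 1}\def\Comp{\mathbf{Comp}}\def\RE{\mathbf{RE}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{Partially observed space-time models:\\
Lasso without mixing and a sharp threshold for the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

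\begin{abstract}
We study the Lasso on a finite observed part of a possibly infinite neuronal network. If all spiking probabilities lie in $[\mu,1-\mu]$, a dimension-free restricted eigenvalue property holds on every cone of aperture $c<1/(1-2\mu)$, and this range is exact. Fast-rate oracle inequalities follow for every $\mu>0$, with no mixing assumption. The corresponding theorem of Ost and Reynaud-Bouret needs a sparse Kalikow-type decomposition and $\mu$ within $O(1/s)$ of $1/2$, where $s$ is the sparsity. The remainder has the minimax order, linear in $s$, for linear networks with Dobrushin coefficient below $1$ and for arbitrary networks with coefficient below $1/3$. The constant $1/3$ is sharp. For bounded delays, a penalty weighted by the delay is optimal for all coefficients below $1$.
\end{abstract}

\section{Introduction}

Fast rates for the Lasso rest on a lower bound for the Gram matrix, such as a restricted eigenvalue (RE) or a compatibility condition \citep{vdGB}. When the covariates are past values of a stochastic process, this bound has to be deduced from the dynamics. For spike trains there is a further difficulty: the recorded neurons form a small set $F$ inside a much larger network, about which little can be assumed.

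Most results concern fully observed systems. \citet{HRR} bound the smallest eigenvalue for a fixed number of linear Hawkes processes, and \citet{HRW} treat generalized autoregressions with one time lag. With many lags, the usual route is a lower bound on the whole spectrum of the population covariance, which is either assumed or derived from structural conditions \citep{BM,WKS}. For Bernoulli autoregressions, \citet{Pandit} assume such a bound and need a sample of order $s^3$ times a logarithm, $s$ being the sparsity. Recently, \citet{Link} recovered Hawkes networks from an observation time logarithmic in the dimension, for a fixed in-degree and sufficiently weak interactions. We shall see that a couple of neurons with many targets can make the smallest eigenvalue as small as $1/|F|$, so the spectral route is not available in general.

The closest work is \citet{ORB}, cited below as [ORB], with the numbering of the arXiv version. It allows an infinite hidden network and a misspecified model, provided the transition probabilities have a sparse space-time decomposition and lie in $[\mu,1-\mu]$. It contains two kinds of bounds. The first has a factor $(2\mu)^{m|F|}$, where $m$ is the maximal delay, and is applied with $|F|\le\log\log T$, where $T$ is the sample size. The second (Theorem 6 there) is the property $\RE(\kappa,c,s)$ with
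\begin{equation}\label{old}
\kappa=\mu(1-\mu)-(1-2\mu+R_T)(1+c)s,\qquad R_T\to0 .
\end{equation}
Its limit does not depend on $|F|$. However, the Lasso needs $c>1$. Then \eqref{old} is positive only if $\mu>0.43$ and $1-2\mu=O(1/s)$.

We remove this restriction and determine when the Lasso is optimal. Put $M=m|F|$.
\begin{itemize}
\item A dimension-free RE property holds whenever $c(1-2\mu)<1$, with no decomposition and no mixing (Theorem \ref{thm:free}). It can fail when $c(1-2\mu)\ge1$ (Proposition \ref{prop:cone}). For every $\mu>0$, the oracle inequality has a remainder $C(s,\mu)\log M/T$.
\item Let $\alpha$ be the Dobrushin coefficient of the network. The assumptions of [ORB] imply $\alpha<1$. The remainder has the optimal order $s\log M/T$ if $\alpha<1/3$, or if $\alpha<1$ and the network is linear. The same holds for every $\alpha<1$ if $m$ is bounded and the penalty is weighted (Theorem \ref{thm:opt}).
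\item It is natural to hope that the ordinary Lasso is optimal for all $\alpha<1$. This is false. For every $\alpha>1/3$ its error can be of order $\sqrt{\log T/T}$ with $s$ polylogarithmic in $T$. It can also lose a factor $s$ under all the assumptions of [ORB] (Theorem \ref{thm:lower}).
\end{itemize}

To prove the positive results, we correlate each linear combination of covariates with a test sequence built from the true, unobserved spiking probabilities. In Theorem \ref{thm:free} this sequence uses the inverse probability weights of \citet{HT}. It localizes the change of measure of [ORB, Lemma 2] to the support of the oracle. Conditional non-degeneracy is also exploited, in a different way, by \citet{KM}. Slow rates for the Lasso are known for other correlated designs \citep{DHL}. \citet{KKMR} show, for Gaussian designs, that latent factors can defeat the Lasso and that rescaling the covariates can repair it.

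Sections \ref{sec:frame} and \ref{sec:lasso} describe the model and the estimator. Section \ref{sec:conc} gives the concentration tools and Section \ref{sec:gram} the main results. Open questions are listed in Section \ref{sec:concl}, and the proofs are collected in Section \ref{sec:proofs}.

\section{Probabilistic framework and notation}\label{sec:frame}

Let $I$ be a countable set of neurons and let $(X_{j,t})_{j\in I,t\in\Z}$ be a stationary $\{0,1\}$-valued chain. Write $\Z_-=\{-1,-2,\dots\}$ and
\[
p_j(x)=\P(X_{j,0}=1\mid X_{-\infty:-1}=x),\qquad x\in\{0,1\}^{I\times\Z_-}.
\]
For a site $z=(j,u)$, put $z+t=(j,u+t)$, $\pi_z=p_j(X_{-\infty:u-1})$ and $\eps_z=X_z-\pi_z$. The four assumptions of [ORB] are the following.

\begin{assumption}\label{A1}
The variables $X_{j,t}$, $j\in I$, are independent given $X_{-\infty:t-1}$.
\end{assumption}
\begin{assumption}\label{A2}
One has $p_j=\sum_v\lambda_j(v)p_j^v$, where $\lambda_j$ is a probability on the finite subsets $v$ of $I\times\Z_-$, and $p_j^v(x)\in[0,1]$ depends only on $x_v$.
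\end{assumption}
\begin{assumption}\label{A3}
For some $\theta>0$, $\sup_j\sum_v|v|e^{\theta T(v)}\lambda_j(v)<1$, where $T(v)$ is the largest delay in $v$.
\end{assumption}
\begin{assumption}\label{A4}
For some $\mu\in(0,1/2]$, $\mu\le p_j\le1-\mu$ for all $j$.
\end{assumption}

Assumption \ref{A1} is always in force. None of our upper bounds uses Assumptions \ref{A2} and \ref{A3}. When weak dependence is needed, the following condition of Dobrushin type suffices.

\begin{assD}
There are numbers $D_j(z)\ge0$ and $\alpha<1$ such that, for all $j,x,x'$,
\[
|p_j(x)-p_j(x')|\le\sum_{z\in I\times\Z_-}D_j(z)\1_{x_z\ne x'_z},
\qquad \sum_zD_j(z)\le\alpha .
\]
\end{assD}

Assumptions \ref{A2} and \ref{A3} imply Assumption D, with $D_j(z)=\sum_{v\ni z}\lambda_j(v)$ and $\alpha=\bar m:=\sup_j\sum_v|v|\lambda_j(v)$. Assumption D bounds the influence that a neuron receives. It does not bound the influence that a neuron exerts, and it imposes no rate of decay in time.

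The network is called \emph{linear} if $p_j(x)=\nu_j+\sum_zH_j(z)x_z$ for all $j$, with coefficients of either sign. We then take $D_j=|H_j|$. This includes the discrete Hawkes processes of [ORB].

We enumerate $I$ and order the sites first by time, then by neuron. Let $\cF_z$ be generated by the sites up to $z$, and $\cF_{z-}$ by those strictly before $z$. By Assumption \ref{A1}, $\E(\eps_z\mid\cF_{z-})=0$.

\section{Lasso estimator and statistical notation}\label{sec:lasso}

We observe $X_{F,-(m-1):T}$ for a finite $F\subset I$ and estimate $p_i$ for some $i\in F$. Let $\cS=F\times\{-m,\dots,-1\}$, so that $M=|\cS|$. For $\delta\in(0,1)$, put
\[
L=\log(16M/\delta),\qquad d=\sqrt{2L/T}.
\]
For sequences indexed by $t=1,\dots,T$, write $\bar g$ for the average, $\langle g,h\rangle_T=\overline{gh}$, $\|g\|_T^2=\overline{g^2}$, $\Cov_T(g,h)=\overline{gh}-\bar g\bar h$ and $\Var_T(g)=\Cov_T(g,g)$. A function of the configuration is identified with the sequence of its time shifts. For example, $X_x$ and $\eps_x$ stand for $(X_{x+t})_t$ and $(\eps_{x+t})_t$ in these expressions. Finally, put $Y_t=X_{i,t}$, $\pi_t=\pi_{i,t}$ and $\xi=Y-\pi$.

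\subsection{Dictionaries}

A \emph{block dictionary} of block size $\eta$ is a family $\Phi$ of functions $\varphi$ of $X_{B_\varphi}$, with $\min\varphi=0$ and $\max\varphi=1$, where the blocks $B_\varphi\subset\cS$ are disjoint and have cardinality $\eta$. Apart from the constant function, which we treat as an intercept, all the examples of [ORB] are of this kind:
\begin{itemize}
\item the \emph{Hawkes dictionary} $\{X_x:x\in\cS\}$, with $\eta=1$, which we identify with $\cS$;
\item the cumulative dictionary, that is, spike counts in bins of length $\eta$, divided by $\eta$;
\item the short memory dictionary, that is, indicators of a spike in the last $m$ steps, with $\eta=m$.
\end{itemize}
Let $f_a=\sum_\varphi a_\varphi\varphi$, let $S(a)$ be the support of $a$, and let $\|a\|$ be its Euclidean norm. The Gram matrix $G$ is defined by $a^\intercal Ga=\|f_a\|_T^2$.

\subsection{Oracle inequality}

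Given weights $w_\varphi\ge1$, put $|a|_w=\sum_\varphi w_\varphi|a_\varphi|$. Unless stated otherwise, $w\equiv1$. The estimator is $\hat f=\hat a_0+f_{\hat a}$, where
\begin{equation}\label{lasso}
(\hat a_0,\hat a)\in\arg\min_{a_0\in\R,\,a\in\R^\Phi}
\big\{\|Y-a_0-f_a\|_T^2+\lambda|a|_w\big\},\qquad\lambda=\gamma d,\quad\gamma\ge2 .
\end{equation}

\begin{definition}
Property $\RE(\kappa,c,s)$ holds if $a^\intercal Ga\ge\kappa\|a_J\|^2$ whenever $|J|\le s$ and $|a_{J^c}|_1\le c|a_J|_1$.
\end{definition}
\begin{definition}
For $J\subset\Phi$, property $\Comp(\kappa,\rho,J)$ holds if
\[
\Var_T(f_a)^{1/2}\ge\sqrt\kappa\,\big(|a_J|_w-\rho|a_{J^c}|_w\big)\qquad\text{for all }a\in\R^\Phi .
\]
\end{definition}

This is a form of the compatibility condition. If $w\equiv1$, $c\rho<1$, and it holds for all $|J|\le s$, then $\RE(\kappa(1-c\rho)^2,c,s)$ holds. Indeed, $a^\intercal Ga\ge\Var_T(f_a)$ and $|a_J|_1\ge\|a_J\|$. The next lemma is the standard argument of \citet{KLT} and \citet{GG}, which is also used in [ORB].

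\begin{lemma}\label{lem:oracle}
The event $\Omega_0=\{|\bar\xi|\le d/2,\ \max_\varphi|\Cov_T(\xi,\varphi)|\le d\}$ has probability at least $1-\delta/2$. On $\Omega_0$, for all $(a_0,a)$,
\begin{equation}\label{slow}
\|\hat f-\pi\|_T^2\le\|a_0+f_a-\pi\|_T^2+(\gamma+2)d|a|_w+\frac{L}{2T}.
\end{equation}
If moreover $\Comp(\kappa,\rho,S(a))$ holds with $\rho\le(\gamma-2)/(\gamma+2)$, then
\begin{equation}\label{fast}
\|\hat f-\pi\|_T^2\le\|a_0+f_a-\pi\|_T^2+\frac{(\gamma+2)^2L}{2\kappa T}+\frac{L}{2T}.
\end{equation}
\end{lemma}

\section{Reweighting, influence and concentration}\label{sec:conc}

\subsection{Weighted pattern counts}

Let $P_z(1)=\pi_z$ and $P_z(0)=1-\pi_z$. For $A\subset\cS$ and a pattern $\omega\in\{0,1\}^A$, define
\[
\Lambda^\omega_t=\prod_{x\in A}\frac{\1\{X_{x+t}=\omega_x\}}{P_{x+t}(\omega_x)} .
\]
Without mixing, the frequency of a pattern need not concentrate. Its weighted frequency does, however far apart the sites of $A$ are.

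\begin{lemma}\label{lem:ipw}
Under Assumption \ref{A4}, let $|A|=n$, $\tau\in(0,1)$ and $y>0$. If $T\ge121\mu^{-n}y/\tau^2$, then
$\P(|\overline{\Lambda^\omega}-1|>\tau)\le2ne^{-y}$.
\end{lemma}

\subsection{Propagation of influence}

Under Assumption D, define a matrix indexed by sites by $D_{(j,t),z+t}=D_j(z)$ for $z\in I\times\Z_-$, all other entries being zero. The matrix $\Gamma=\sum_{n\ge0}D^n$ has row sums at most $1/(1-\alpha)$. A function $g$ has \emph{Lipschitz vector} $l$ if $|g(x)-g(x')|\le\sum_zl_z\1_{x_z\ne x'_z}$ for all $x,x'$.

\begin{lemma}\label{lem:dob}
Under Assumption D:
\begin{enumerate}
\item[(i)] $|\E(\eps_xX_y)|\le\Gamma_{yx}\E(\eps_x^2)$ for all sites $x,y$, and $\E(\eps_xX_x)=\E(\eps_x^2)$;
\item[(ii)] if $g$ is a function of the past with a summable Lipschitz vector $l$, then for $u>0$,
\[
\P(|\bar g-\E g|>u)\le2\exp\big(-2Tu^2(1-\alpha)^2/|l|_1^2\big).
\]
\end{enumerate}
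\end{lemma}

Bounds of this type are classical \citep{Kulske,KR,CGT}. We include a proof for infinite networks.

\section{Gram matrices and rates of the Lasso}\label{sec:gram}

\subsection{General dictionaries, without mixing}

\begin{thm}\label{thm:free}
Suppose that Assumptions \ref{A1} and \ref{A4} hold. Let $\Phi$ be a block dictionary of block size $\eta$, and put $q=\mu^\eta$.
\begin{enumerate}
\item[(i)] Let $1-2q<\rho<1$. With probability at least $1-\delta/2$, property $\Comp(q^s/4,\rho,J)$ holds for every $J$ whose cardinality $s\ge1$ satisfies
\begin{equation}\label{size}
T\ge\frac{484\,(s+1)\,L}{q^{s+1}(\rho-1+2q)^2}.
\end{equation}
\item[(ii)] Let $c(1-2q)<1$, and choose $\rho$ as above with $c\rho<1$. On the same event, $G$ satisfies $\RE(\kappa,c,s)$ with $\kappa=q^s(1-c\rho)^2/4$, for every $s$ satisfying \eqref{size}.
\item[(iii)] Let $\gamma\ge4/q$. For all $F$, $m$ and $T$, with probability at least $1-\delta$,
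\[
\|\hat f-\pi\|_T^2\le\inf_{a_0,a}\left\{\|a_0+f_a-\pi\|_T^2
+8\gamma^2\,\frac{|S(a)|+1}{q^{|S(a)|+1}}\;\frac LT\right\}.
\]
\end{enumerate}
\end{thm}

For a fixed block size, $|F|$ and $m$ enter only through $\log M$. In particular, the restriction $|F|\le\log\log T$ of [ORB, Corollary 1] disappears. For the Hawkes dictionary, the condition $(1-2\mu)(1+c)s<\mu(1-\mu)$ required by \eqref{old} becomes $c(1-2\mu)<1$. This cannot be improved.

\begin{proposition}\label{prop:cone}
Let $\mu<1/2$, $c(1-2\mu)\ge1$ and $N\ge1$. There is a linear network of $2N+2$ neurons that satisfies Assumptions \ref{A1}--\ref{A4} and has the following property. Take $F=I$ and the Hawkes dictionary with $m=2$. For every $T$, the largest $\kappa$ for which $\RE(\kappa,c,2)$ holds satisfies
\[
\E\kappa\le\frac{\mu(1-\mu)}{(1-2\mu)^2N}.
\]
\end{proposition}

\begin{remark}\label{rem:half}
When $\mu$ is very close to $1/2$, the constant \eqref{old} is larger than $\mu^s/4$. Assumptions \ref{A2} and \ref{A3} are not needed in that regime either. For the Hawkes dictionary, under Assumptions \ref{A1} and \ref{A4}, with probability at least $1-\delta$, $\RE(\kappa,c,s)$ holds with
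\[
\sqrt\kappa=\sqrt{\mu(1-\mu)}-(1+c)\sqrt s\,\big(\tfrac12-\mu+\sqrt{2d}\big)
\]
whenever the right side is positive. This allows $1-2\mu$ of order $s^{-1/2}$ instead of $s^{-1}$.
\end{remark}

\subsection{Hawkes dictionary: the optimal rate}

From now on $\Phi$ is the Hawkes dictionary. Put $\sigma^2=\min_{j\in F}\E(\eps_{j,0}^2)$. We consider three cases.
\[
\begin{array}{c|l|c|c|c}
&\text{network}&\text{weight of }(j,-\ell)&\rho_0&K\\\hline
\text{(a)}&\text{arbitrary, }\alpha<1/3&1&\alpha/(1-2\alpha)&1\\
\text{(b)}&\text{linear, }\alpha<1&1&\alpha&2\\
\text{(c)}&\text{arbitrary, }\alpha<1&3^{m-\ell}&\alpha/(3-2\alpha)&3^{m-1}
\end{array}
\]
In each case $\rho_0<1$.

\begin{thm}\label{thm:opt}
Suppose that Assumptions \ref{A1} and D hold, that $\sigma>0$, and that we are in case (a), (b) or (c). Fix $\rho\in(\rho_0,1)$. There is $c_0>0$, depending only on $\alpha$ and $\rho$, such that the following holds with $s_{\max}=c_0\sigma^2/(Kd)$.
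\begin{enumerate}
\item[(i)] With probability at least $1-\delta/2$, property $\Comp\big(\sigma^2/(8K^2|J|),\rho,J\big)$ holds for all $J$ with $1\le|J|\le s_{\max}$.
\item[(ii)] If $\gamma\ge2(1+\rho)/(1-\rho)$, then with probability at least $1-\delta$,
\[
\|\hat f-\pi\|_T^2\le\inf_{a_0,a}\left\{\|a_0+f_a-\pi\|_T^2
+C_a\frac{4(\gamma+2)^2K^2}{\sigma^2}\,\frac{|S(a)|L}{T}\right\}+\frac L{2T},
\]
where $C_a=1$ if $|S(a)|\le s_{\max}$, and $C_a=1+|a|_1/c_0$ otherwise.
\end{enumerate}
\end{thm}

If $p_i=a_0^*+f_{a^*}$, then $|a^*|_1$ is the oscillation of $p_i$, so $|a^*|_1\le1$. The error is then $O((|S(a^*)|+1)L/T)$, with no condition linking the sparsity, $F$ and $T$. In cases (a) and (b) the constant does not depend on $m$.

\begin{remark}
Assumption \ref{A4} gives $\sigma^2\ge\mu(1-\mu)$, but it is not needed here. It suffices that the firing rates $r_j=\E X_{j,0}$ of the observed neurons stay away from $0$ and $1$. Indeed, $p_j$ takes values in some $[r_j-u,r_j+u']\subset[0,1]$ with $u+u'\le\alpha$. Hence $\Var(\pi_{j,0})\le uu'\le\alpha r_j(1-r_j)$, and so $\E(\eps_{j,0}^2)\ge(1-\alpha)r_j(1-r_j)$.
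\end{remark}

A standard application of Fano's inequality shows that the rate is optimal.

\begin{proposition}\label{prop:minimax}
For each $\alpha\in(0,1)$ there is $c>0$ with the following property. Let $|F|\ge2$, $m<T$, $M\ge1/c$, $1\le s\le\sqrt M$ and $s^2\log M\le cT$. For every estimator $\check f$, there is a linear network satisfying Assumption D, and Assumption \ref{A4} with $\mu=1/4$, such that $p_i=a_0^*+f_{a^*}$, $|S(a^*)|=s$ and
\[
\P\big(\|\check f-\pi\|_T^2\ge cs\log M/T\big)\ge1/2 .
\]
\end{proposition}

\subsection{Sharpness of the threshold}

Put $d_T=\sqrt{\log T/T}$. Consider a sequence of fully observed networks indexed by $T$, with $m$ fixed, $M\asymp1/d_T$ and $p_i=a_0^*+f_{a^*}$. Let $\hat f_\lambda$ be any solution of \eqref{lasso} with $w\equiv1$ and penalty level $\lambda$. We say that \emph{the Lasso is slow} on this sequence if, for every $b>0$, there is $c>0$ such that for all large $T$,
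\[
\P\big(\|\hat f_\lambda-\pi\|_T^2\ge c\,d_T\ \text{ for all }\lambda\ge b\,d_T\big)\ge0.9 .
\]
This range of $\lambda$ covers all choices of $\gamma\ge2$ and $\delta$, here and in [ORB], even data-dependent ones. By \eqref{slow}, the rate $d_T$ is attained with no assumption on the Gram matrix.

\begin{thm}\label{thm:lower}
In each of the following settings there is a sequence of networks on which the Lasso is slow. Here $s=|S(a^*)|$.
\begin{enumerate}
\item[(i)] Assumptions \ref{A1}, \ref{A4} and D hold with any prescribed $\mu\in(0,1/2)$ and $\alpha\in(1/3,1)$, and $s=(\log T)^{O(1)}$.
\item[(ii)] Assumptions \ref{A1}, \ref{A4} and D hold with $\mu=1/5$ and $\alpha=2/3$, and $s=O(\log T)$.
\item[(iii)] Assumptions \ref{A1}--\ref{A4} hold with $\bar m\le0.9$, $\theta=0.03$ and $\mu=1/20$, and $s\asymp(T/\log T)^{1/4}$.
\end{enumerate}
\end{thm}

By (i), the constant $1/3$ in case (a) cannot be increased, even if the factor $s$ is replaced by any power of $s$. For the same reason, the dependence on $s$ in Theorem \ref{thm:free}(iii) cannot be made polynomial for any $\mu<1/2$. By (ii), it must be exponential when $\mu\le1/5$. In (iii), the error is at least of order $s^2\log M/T$.

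\section{Conclusion}\label{sec:concl}

Non-degenerate spiking probabilities are enough for the Lasso to converge at rate $\log M/T$ at any fixed sparsity, whatever the hidden neurons do. Weak dependence governs the price of sparsity. In the worst case this price is linear for $\alpha<1/3$ and superpolynomial for $\alpha>1/3$.

Some questions are not settled here. We do not treat $\alpha=1/3$, nor penalties below the noise level. In terms of $\bar m$ rather than $\alpha$, we only locate the threshold in $[1/3,0.9]$. We do not know whether $C_a$ can be bounded for misspecified models with $|S(a)|>s_{\max}$. Nor do we know whether a polynomial-time estimator can be optimal for all $\alpha<1$ uniformly in $m$.

\section{Proofs}\label{sec:proofs}

We use two classical inequalities for a sum $\Sigma$ of $T$ martingale differences. If each difference lies, conditionally on the past, in an interval of length $1$, the Azuma--Hoeffding inequality gives $\P(|\Sigma|>Tu)\le2e^{-2Tu^2}$. If the differences are bounded by $b$, and $\langle\Sigma\rangle$ is the sum of their conditional variances, the inequality of \citet{Freedman} gives
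\begin{equation}\label{freedman}
\P\big(|\Sigma|>\sqrt{2Vy}+2by/3,\ \langle\Sigma\rangle\le V\big)\le2e^{-y}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:oracle}}

Apply the Azuma--Hoeffding inequality to $\bar\xi$ and to each $\langle\xi,\varphi\rangle_T$. All of them are at most $d/2$ in absolute value, except with probability $2(|\Phi|+1)e^{-L}\le\delta/2$. Since $0\le\bar\varphi\le1$, this implies $\Omega_0$.

Minimizing first in $a_0$ shows that $\hat a$ minimizes $\Var_T(Y-f_a)+\gamma d|a|_w$, and that
\begin{equation}\label{center}
\|\hat f-\pi\|_T^2=\Var_T(f_{\hat a}-\pi)+\bar\xi^{\,2}.
\end{equation}
On $\Omega_0$ we have $\bar\xi^{\,2}\le L/(2T)$. Also $\Var_T(f_a-\pi)\le\|a_0+f_a-\pi\|_T^2$.

Let $\Delta=\hat a-a$. On $\Omega_0$, $|\Cov_T(\xi,f_\Delta)|\le d|\Delta|_w$. Comparing the criterion at $\hat a$ and at $a$ gives
\[
\Var_T(f_{\hat a}-\pi)-\Var_T(f_a-\pi)\le2d|\Delta|_w+\gamma d(|a|_w-|\hat a|_w)\le(\gamma+2)d|a|_w .
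\]
This proves \eqref{slow}.

Now let $J=S(a)$. The optimality condition gives $2\Cov_T(Y-f_{\hat a},\varphi)=\gamma dw_\varphi u_\varphi$, where $|u_\varphi|\le1$ and $u_\varphi\hat a_\varphi=|\hat a_\varphi|$. Multiply by $\Delta_\varphi$ and sum. Since $\Delta=\hat a$ outside $J$,
\begin{align*}
\Var_T(f_{\hat a}-\pi)-\Var_T(f_a-\pi)+\Var_T(f_\Delta)
&=2\Cov_T(f_{\hat a}-\pi,f_\Delta)\\
&\le(\gamma+2)d|\Delta_J|_w-(\gamma-2)d|\Delta_{J^c}|_w\\
&\le(\gamma+2)d\sqrt{\Var_T(f_\Delta)/\kappa}.
\end{align*}
The inequality $xy-y^2\le x^2/4$ now gives \eqref{fast}. \qed

\subsection{Proof of Lemma \ref{lem:ipw}}

List the sites of $A$ as $x_1<\dots<x_n$. Let $\Lambda^{(k)}_t$ be the product of the first $k$ factors of $\Lambda_t^\omega$, with $\Lambda^{(0)}=1$. Then $0\le\Lambda^{(k)}_t\le\mu^{-k}$, and
\[
\Lambda_t^{(k)}-\Lambda_t^{(k-1)}
=\Lambda_t^{(k-1)}\left(\frac{\1\{X_{x_k+t}=\omega_{x_k}\}}{P_{x_k+t}(\omega_{x_k})}-1\right).
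\]
This variable is $\cF_{x_k+t}$-measurable and has mean zero given $\cF_{(x_k+t)-}$. For fixed $k$, it is therefore a martingale difference sequence in $t$. It is bounded by $\mu^{-k}$, and its conditional variance is at most $\mu^{-k}\Lambda_t^{(k-1)}$.

Put $u_k=\mu^{-k}y/T\le1$. Apply \eqref{freedman} with $V=2T\mu^{-k}$ for each $k$. Outside an event of probability $2ne^{-y}$, we have for all $k\le n$
\[
\overline{\Lambda^{(k-1)}}\le2\quad\Longrightarrow\quad
\big|\overline{\Lambda^{(k)}}-\overline{\Lambda^{(k-1)}}\big|\le3\sqrt{u_k}.
\]
Since $\mu\le1/2$, we have $3\sum_{k\le n}\sqrt{u_k}\le11\sqrt{u_n}\le\tau<1$. The lemma follows by induction on $k$. \qed

\subsection{Proof of Lemma \ref{lem:dob}}

Let $f$ be a function of the sites up to some finite time, with a summable Lipschitz vector $l^f$. Fix a site $z$ and the configuration before $z$. Run the dynamics twice, once with $X_z=1$ and once with $X_z=0$. At each later site $y$, use the same uniform variable $U_y$ in both runs and set $X_y=\1\{U_y\le\pi_y\}$.

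Let $e_y$ be the probability that the two runs disagree at $y$. Up to and including the time of $z$, we have $e_y=\1_{y=z}$. At later times, $e_y\le\sum_xD_{yx}e_x$. By induction on time, $e_y\le\Gamma_{yz}$. Therefore
\begin{equation}\label{incr}
\E(f\mid\cF_z)-\E(f\mid\cF_{z-})=\eps_zr_z,\qquad|r_z|\le(l^f\Gamma)_z,
\end{equation}
where $r_z$ is $\cF_{z-}$-measurable. Taking $f=X_y$ and $z=x$ gives $\E(\eps_xX_y)=\E(\eps_x^2r_x)$, with $r_x=1$ if $y=x$. This proves (i).

Apply the same coupling to two arbitrary pasts up to time $t_0$. It bounds the oscillation of $\E(f\mid X_{-\infty:t_0})$ by the sum of $(l^f\Gamma)_z$ over the sites of time at most $t_0$. This sum tends to $0$ as $t_0\to-\infty$. Now apply Hoeffding's lemma to the increments \eqref{incr}, use bounded martingale convergence within each time slice, and let $t_0\to-\infty$. We obtain
\[
\E e^{\zeta(f-\E f)}\le\exp\big(\zeta^2\|l^f\Gamma\|^2/8\big),\qquad\zeta\in\R .
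\]
Take $f=T\bar g$. Since $\Gamma$ is invariant under time shifts, $(l^f\Gamma)_z=\sum_{t=1}^T(l\Gamma)_{z-t}$. Each entry of this vector is at most $|l|_1/(1-\alpha)$, and the entries sum to at most $T|l|_1/(1-\alpha)$. Hence $\|l^f\Gamma\|^2\le T|l|_1^2/(1-\alpha)^2$. Chernoff's bound gives (ii). \qed

\subsection{Proof of Theorem \ref{thm:free}}

Put $\tau=(\rho-1+2q)/2\in(0,1/2)$. In each block $B_\varphi$, fix one pattern on which $\varphi=1$ and one on which $\varphi=0$. Call a pattern on a union of $k$ blocks \emph{extremal} if it agrees with one of these two patterns on each block. There are at most $(2|\Phi|)^k$ such patterns.

Let $\Omega_1$ be the event that $|\overline{\Lambda^\omega}-1|\le\tau$ for all extremal patterns on $k$ blocks, for every $k$ with $T\ge121kq^{-k}L/\tau^2$. Use Lemma \ref{lem:ipw} with $n=k\eta$ and $y=kL$. Since $\eta|\Phi|\le M$,
\[
\P(\Omega_1^c)\le\sum_{k\ge1}2k\eta\Big(\frac{2|\Phi|\delta}{16M}\Big)^k\le2\delta\sum_{k\ge1}k8^{-k}\le\delta/2 .
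\]
If $s$ satisfies \eqref{size}, then $\Omega_1$ covers every $k\le s+1$.

\emph{The test sequence.} Work on $\Omega_1$. Fix $a\in\R^\Phi$ and a set $J$ whose cardinality $s$ satisfies \eqref{size}. On the blocks of $J$, let $\omega^+$ be an extremal pattern that maximizes each $a_\varphi\varphi$, and let $\omega^-$ be one that minimizes each of them. Put $W^\pm=\Lambda^{\omega^\pm}/\overline{\Lambda^{\omega^\pm}}$ and $W=W^+-W^-$. The sequences $W^\pm$ are nonnegative, have average $1$, and are bounded by $2q^{-s}$. Thus
\begin{equation}\label{W1}
\bar W=0,\qquad\|W\|_T^2\le\|W^+\|_T^2+\|W^-\|_T^2\le4q^{-s}.
\end{equation}
Since $W^\pm_t$ vanishes unless $\omega^\pm$ occurs at time $t$,
\begin{equation}\label{W2}
a_\varphi\langle W,\varphi\rangle_T=|a_\varphi|\qquad\text{for }\varphi\in J.
\end{equation}

Now let $\varphi\notin J$, and let $\omega'$ be the chosen pattern on $B_\varphi$ on which $\varphi=1$. Then $\varphi\ge q\Lambda^{\omega'}$ at all times. The blocks are disjoint, so $\Lambda^{\omega^\pm}\Lambda^{\omega'}$ is the weight of an extremal pattern on $s+1$ blocks. Hence
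\[
\langle W^\pm,\varphi\rangle_T\ge q\,\frac{1-\tau}{1+\tau}\ge q(1-2\tau)\ge q-\tau .
\]
The same argument applies to $1-\varphi$. Both numbers $\langle W^\pm,\varphi\rangle_T$ therefore lie in $[q-\tau,1-q+\tau]$, and
\begin{equation}\label{W3}
|\langle W,\varphi\rangle_T|\le1-2q+2\tau=\rho\qquad\text{for }\varphi\notin J .
\end{equation}
By \eqref{W1}--\eqref{W3} and the Cauchy--Schwarz inequality,
\[
|a_J|_1-\rho|a_{J^c}|_1\le\Cov_T(W,f_a)\le2q^{-s/2}\Var_T(f_a)^{1/2}.
\]
This proves (i), and (ii) follows.

\emph{The oracle inequality.} Take $\rho=1-q$. Since $\gamma\ge4/q\ge8$, we have $\rho\le(\gamma-2)/(\gamma+2)$. Work on $\Omega_0\cap\Omega_1$ and let $s=|S(a)|$. If $s=0$, use \eqref{slow}. If $s\ge1$ satisfies \eqref{size}, then \eqref{fast} gives the remainder $2(\gamma+2)^2q^{-s}L/T+L/(2T)$. If \eqref{size} fails, use \eqref{slow} with the constant function $1/2$ to get
\[
\|\hat f-\pi\|_T^2\le\frac14+\frac L{2T}\le\frac{121(s+1)}{q^{s+3}}\frac LT+\frac L{2T}.
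\]
Since $q^{-2}\le\gamma^2/16$, each of these remainders is at most $8\gamma^2(s+1)q^{-s-1}L/T$. \qed

\subsection{Proofs of Proposition \ref{prop:cone} and Remark \ref{rem:half}}

Put $\beta=1-2\mu$. Two neurons $h$ and $h'$ spike with probability $1/2$ regardless of the past. Each has $N$ children. A child of $h$ spikes with probability $\mu+\beta x_{h,-1}$, and similarly for $h'$. Thus a child copies its parent with probability $\beta$ and otherwise tosses a fair coin. Assumptions \ref{A1}--\ref{A4} hold.

Let $J=\{(h,-2),(h',-2)\}$ and $a_J=(1,-1)$. At delay $1$, give the children of $h$ the coefficient $-1/(\beta N)$, and those of $h'$ the coefficient $1/(\beta N)$. All other coefficients are zero. Then $|a_{J^c}|_1=|a_J|_1/\beta\le c|a_J|_1$. Moreover $f_a$ is a signed sum of $2N$ innovations $\eps_y$, divided by $\beta N$. So $\E(a^\intercal Ga)=2\mu(1-\mu)/(\beta^2N)$, while $\|a_J\|^2=2$. This proves the proposition.

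For the remark, apply the Azuma--Hoeffding inequality to the averages of $\eps_x$, of $\eps_x^2-\pi_x(1-\pi_x)$, and of $\eps_x\eps_y$, for $x\ne y$ in $\cS$. With probability at least $1-4M^2e^{-4L}\ge1-\delta$, all are at most $d$ in absolute value. Then for all $a$,
\[
\Var_T\Big(\sum_xa_x\eps_x\Big)\ge\mu(1-\mu)\|a\|^2-2d|a|_1^2 .
\]
Since $X_x=\eps_x+\pi_x$ and $|\pi_x-1/2|\le1/2-\mu$, it follows that
\[
\Var_T(f_a)^{1/2}\ge\sqrt{\mu(1-\mu)}\,\|a\|-\big(\tfrac12-\mu+\sqrt{2d}\big)|a|_1 .
\]
On the cone, $|a|_1\le(1+c)\sqrt s\|a_J\|$, which gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

For $x\in\cS$ and any site $y$, put $\sigma_x^2=\E(\eps_x^2)\ge\sigma^2$ and $R_{yx}=\E(\eps_xX_y)/\sigma_x^2$. By Lemma \ref{lem:dob}(i), $R_{xx}=1$ and $|R_{yx}|\le\Gamma_{yx}$.

For $x,y\in\cS$, the functions $\eps_x$, $\eps_xX_y$ and $\eps_x\eps_y$ have Lipschitz vectors of total mass at most $4$. Put $u=6d/(1-\alpha)$, and apply Lemma \ref{lem:dob}(ii) to each of them with deviation $u/2$. With probability at least $1-6M^2e^{-2L}\ge1-\delta/2$, for all $x,y\in\cS$,
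\begin{equation}\label{entries}
|\Cov_T(\eps_x,X_y)-\sigma_x^2R_{yx}|\le u,\qquad
|\langle\eps_x,\eps_y\rangle_T-\sigma_x^2\1_{x=y}|\le u .
\end{equation}

Work on this event. Fix $a$ and $J$ with $1\le|J|\le s_{\max}$, and put
\[
\tau=K|J|u/\sigma^2\le6c_0/(1-\alpha).
\]
We take $c_0$ small enough that $\tau\le1$. For a vector $h$ supported on $J$ with $|h|_\infty\le K$, define $W=\sum_{x\in J}h_x\eps_x/\sigma_x^2$. By \eqref{entries},
\begin{equation}\label{W4}
\|W\|_T^2\le2K^2|J|/\sigma^2,\qquad|\Cov_T(W,X_y)-(Rh)_y|\le\tau\le\tau w_y\quad(y\in\cS).
\end{equation}
We shall choose $h$ so that
\begin{equation}\label{goal}
\sum_{y\in\cS}a_y(Rh)_y\ge A\big(|a_J|_w-\rho_0|a_{J^c}|_w\big),
\end{equation}
where $A>1/2$ depends only on $\alpha$. We use the convention $\sign0=1$.

\emph{Cases (a) and (c).} Take $h_x=w_x\sign(a_x)$ on $J$. For $y\in\cS$,
\[
|(Rh)_y-h_y|\le\sum_{n\ge1}\sum_{x\in J}(D^n)_{yx}w_x\le\alpha'w_y .
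\]
In case (a), this holds with $\alpha'=\alpha/(1-\alpha)$. In case (c), $(D^n)_{yx}\ne0$ forces $x$ to be at least $n$ time steps before $y$, so that $w_x\le3^{-n}w_y$. The bound then holds with $\alpha'=\alpha/(3-\alpha)$. In both cases $\alpha'<1/2$ and $\rho_0=\alpha'/(1-\alpha')$. This gives \eqref{goal} with $A=1-\alpha'$.

\emph{Case (b).} The matrix $(R_{yx})_{y,x\in J}$ is triangular with unit diagonal. We can therefore choose $h$, supported on $J$, such that $g=Rh$ equals $\sign(a)$ on $J$. The vector $g$ is defined on all sites, observed or not, and is bounded.

Define the matrix $H$ from the $H_j$ as $D$ was defined from the $D_j$. For $y=(j,t)$ we have $X_y=\nu_j+\sum_zH_{yz}X_z+\eps_y$. The innovations are centered and orthogonal, so $R_{yx}=\1_{y=x}+\sum_zH_{yz}R_{zx}$. In other words,
\[
g=h+Hg .
\]
Let $g_*=\sup_{y\notin J}|g_y|$. Since $h$ vanishes outside $J$, we get $g_*\le\alpha\max(1,g_*)$, hence $g_*\le\alpha$. It follows that $|h|_\infty=|g-Hg|_\infty\le1+\alpha\le K$, and that \eqref{goal} holds with $A=1$.

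\emph{End of the proof.} Choose $c_0$ so small that $A-\tau\ge1/2$ and $A\rho_0+\tau\le\rho(A-\tau)$. By \eqref{W4} and \eqref{goal},
\[
(A-\tau)\big(|a_J|_w-\rho|a_{J^c}|_w\big)\le\Cov_T(W,f_a)\le\big(2K^2|J|\Var_T(f_a)/\sigma^2\big)^{1/2}.
\]
This proves (i). For (ii), use \eqref{fast} if $1\le|S(a)|\le s_{\max}$, and \eqref{slow} otherwise. When $|S(a)|>s_{\max}$, note that
\[
d|a|_w\le Kd|a|_1\frac{|S(a)|}{s_{\max}}=\frac{|a|_1}{c_0}\,\frac{2K^2|S(a)|L}{\sigma^2T}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:minimax}}

Take $I=F$, and let all neurons other than $i$ be independent fair coins. They account for at least $M/2$ sites of $\cS$. Among these sites, choose $s$ disjoint groups of a common size $k\ge\sqrt M/4$. Consider the sets $J$ that consist of one site from each group. A given $J$ differs in fewer than $s/2$ groups from at most $2^sk^{s/2}$ such sets. A greedy choice thus gives a family of at least $(k/4)^{s/2}\ge M^{s/8}$ sets, for $M$ large, with $s\le|J\triangle J'|\le2s$ for distinct members.

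Under hypothesis $J$, let $p_i=\pi^J:=1/2+\tau\sum_{x\in J}(X_x-1/2)$, where $\tau^2=\log M/(600T)$. For $c$ small we have $s\tau\le\min(\alpha,1/2)$, so the network is admissible. Even if all the inputs are revealed, the Kullback--Leibler divergence between two hypotheses is at most
\[
\tfrac{16}3(T+m)\,\E(\pi^J-\pi^{J'})^2\le6T\tau^2s=s\log M/100 .
\]
By Fano's inequality, for $M$ large, every test errs with probability at least $0.6$ under some hypothesis.

For $c$ small, the Azuma--Hoeffding inequality shows that, with probability at least $0.9$, $|\langle X_x-1/2,X_y-1/2\rangle_T|\le1/(16s)$ for all distinct input sites $x,y\in\cS$. On this event, $\|\pi^J-\pi^{J'}\|_T^2\ge\tau^2s/8$ for all distinct $J,J'$ in the family. Consider the test that selects the $\pi^J$ nearest to $\check f$. If it errs on this event, then $\|\check f-\pi\|_T^2\ge\tau^2s/32$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

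The Lasso is slow when a different combination of covariates nearly reproduces $p_i$ with a smaller $\ell_1$ norm.

\begin{lemma}\label{lem:shadow}
Fix $m$, $\alpha<1$ and $\mu>0$. There is $c_1>0$ with the following property. Consider a sequence of networks with $I=F$ and $p_i=a_0^*+f_{a^*}$, satisfying Assumptions \ref{A1}, \ref{A4} and D, with $M\asymp1/d_T$ and $M\le c_1/d_T$. Suppose that there are deterministic vectors $\tilde a$, and positive constants $\epsilon_0$ and $C_0$ independent of $T$, such that
\begin{equation}\label{shadow}
|\tilde a|_1\le|a^*|_1-\epsilon_0,\qquad\Var(f_{\tilde a}-f_{a^*})\le C_0d_T .
\end{equation}
Then the Lasso is slow.
\end{lemma}

\begin{proof}
Take $\delta=1/T$, so that $d\le3d_T$ for large $T$. If $c_1$ is small, Theorem \ref{thm:opt}(i) applies in case (c) with $J=\cS$. Hence, with probability tending to $1$, $\Omega_0$ holds and
\begin{equation}\label{full}
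\Var_T(f_\Delta)\ge c_2d_T|\Delta|_1^2\qquad\text{for all }\Delta\in\R^{\cS},
\end{equation}
where $c_2>0$ does not depend on $T$.

Let $e$ be $f_{\tilde a}-f_{a^*}$ minus its expectation. By Markov's inequality, $\|e\|_T^2\le20C_0d_T$ with probability at least $0.95$. On this event and $\Omega_0$, we have $|\bar\xi\bar e|=O(d_T^{3/2})=o(T^{-1/2})$. Since $e$ is predictable, $\E\langle\xi,e\rangle_T^2\le C_0d_T/T=o(1/T)$. So for large $T$, with probability at least $0.9$, all these events hold and $|\Cov_T(\xi,e)|\le T^{-1/2}$. We work on this event, which does not depend on $\lambda$.

Let $\lambda\ge bd_T$ and $\Delta=\hat a-a^*$. For $\zeta\in(0,1]$, compare the criterion at $\hat a$ and at $a^*+\zeta(\tilde a-a^*)$. The latter vector has $\ell_1$ norm at most $|a^*|_1-\zeta\epsilon_0$, while $|\hat a|_1\ge|a^*|_1-|\Delta|_1$. Therefore
\[
\Var_T(f_\Delta)+\lambda(\zeta\epsilon_0-|\Delta|_1)
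\le2\Cov_T(\xi,f_\Delta)+\zeta^2\Var_T(e)-2\zeta\Cov_T(\xi,e).
\]
Dropping the first term and dividing by $\lambda$ gives
\[
\Big(1+\frac6b\Big)|\Delta|_1\ge\zeta\epsilon_0-\frac{20C_0\zeta^2}b-\frac{2\zeta}{b\sqrt{\log T}} .
\]
Choose $\zeta=\min(1,b\epsilon_0/(40C_0))$. The right side is then at least $\zeta\epsilon_0/4$ for large $T$. So $|\Delta|_1$ is bounded below uniformly in $\lambda$, and \eqref{center} and \eqref{full} conclude the proof.
\end{proof}

In the three constructions, $N=\lfloor c_1/(2md_T)\rfloor$ neurons carry $\tilde a$, and there are $o(N)$ other neurons. The conditions on $M$ therefore hold. The networks have no cycles, so they have a stationary version. It remains to check the assumptions and \eqref{shadow}.

\paragraph{Proof of (i).}
We build layers in which the average activity encodes a weighted sum of the averages of all the layers so far, in such a way that the sum can be decoded by a function with Lipschitz constant close to $1$.

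\emph{Parameters.} Fix a rational $\beta$ with $1/3<\beta<\min(\alpha,1/2)$. Since $\beta/(1-2\beta)>1$, there is an integer $r$ such that
\begin{equation}\label{gain}
A:=\sum_{k=0}^{r-1}(2\beta)^k>\frac1\beta .
\end{equation}
Let $m=r+1$ and $z_0=1/2-\mu$. Choose a positive integer $\nu$ with $2\beta\nu\in\Z$, and $\vartheta\in(0,\beta/2)$ with
\[
\frac{\beta+2\vartheta}{\beta-2\vartheta}\le\frac\alpha\beta,\qquad\vartheta\le(1-\beta)z_0 .
\]
Let $n=\lceil C\log T\rceil$, with $C$ a large constant. For $0\le k\le r$, put $n_k=n^{2^k-1}$ and $g_k=1/(2\nu^kn_k)$. Note that $n_k=n\,n_{k-1}^2$.

\emph{Decoders.} For $1\le k\le r$, define
\begin{equation}\label{psi}
\psi_k(-\beta z+e)=\beta z+e\qquad\text{for }z\in g_{k-1}\Z,\ |e|\le\vartheta g_{k-1}.
\end{equation}
The intervals corresponding to different $z$ are disjoint, because $2\vartheta<\beta$. On each of them $\psi_k$ has slope $1$. If $z\ne z'$, then $|e-e'|\le2\vartheta|z-z'|$, so the difference quotient is at most $(\beta+2\vartheta)/(\beta-2\vartheta)$ in absolute value. Extend $\psi_k$ to $\R$ by linear interpolation, then truncate its values to $[-z_0,z_0]$. The resulting function is $(\alpha/\beta)$-Lipschitz. It satisfies \eqref{psi} whenever $|\beta z+e|\le z_0$.

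\emph{The network.} It consists of the neuron $i$ and of layers $I_1,\dots,I_r,I_{r+1}$, of sizes $n_1,\dots,n_r,N$. For a given time $t$, put
\[
U_k=\frac1{|I_k|}\sum_{j\in I_k}\Big(X_{j,t-r-2+k}-\frac12\Big),\qquad Z_0=0,\qquad Z_k=U_k+2\beta Z_{k-1}.
\]
Neurons of $I_1$ spike with probability $1/2$. For $1\le k\le r$, neurons of $I_{k+1}$ spike at time $t-r-1+k$ with probability $1/2-\beta\psi_k(U_k)$. Neuron $i$ spikes at time $t$ with probability $1/2+\tau Z_r$, where $\tau=\min(\alpha,1-2\mu)/A$.

Since $Z_r=\sum_{k=1}^r(2\beta)^{r-k}U_k$, the function $p_i$ is affine, with $|a^*|_1=\tau A$ and $s=n_1+\dots+n_r=(\log T)^{O(1)}$. Each neuron of $I_k$ has influence at most $\alpha/n_k$ on a neuron of $I_{k+1}$. Hence Assumptions \ref{A4} and D hold with the prescribed $\mu$ and $\alpha$.

\emph{Decoding succeeds.} By induction, $Z_k\in g_k\Z$ for $k\le r$, in every configuration. Let $e_k$ be $U_k$ minus its conditional expectation given the earlier times. For $1\le k\le r$, Hoeffding's inequality gives
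\[
\P(|e_k|>\vartheta g_{k-1})\le2\exp(-2n_k\vartheta^2g_{k-1}^2)=2\exp\big(-n\vartheta^2/(2\nu^{2k-2})\big).
\]
If $C$ is large, then with probability at least $1-1/T$ we have $|e_k|\le\vartheta g_{k-1}$ for all $k\le r$. On this event we claim that, for $1\le k\le r$,
\[
U_k=-\beta Z_{k-1}+e_k,\qquad Z_k=\beta Z_{k-1}+e_k,\qquad|Z_k|\le z_0,\qquad\psi_k(U_k)=Z_k .
\]
The first identity holds for $k=1$ because $Z_0=0$. For $k>1$ it follows from the fourth at level $k-1$. The second follows from the first and the definition of $Z_k$. The third follows from $\beta z_0+\vartheta\le z_0$, and the fourth from \eqref{psi}.

\emph{The competitor.} Let $\tilde a$ equal $-\tau/(\beta N)$ on the sites $(j,-1)$ with $j\in I_{r+1}$, and $0$ elsewhere. By \eqref{gain}, $|\tilde a|_1=\tau/\beta<\tau A=|a^*|_1$. Up to an additive constant,
\[
f_{\tilde a}-f_{a^*}=\tau\big(\psi_r(U_r)-Z_r\big)-\frac\tau\beta e_{r+1}.
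\]
The first term is bounded and vanishes with probability at least $1-1/T$. The second has variance $O(1/N)$. This gives \eqref{shadow}.

\paragraph{Proof of (ii).}
Use the same construction with $\beta=3/5$ and $r=2$, so that \eqref{gain} holds. Make the following changes: $n_1=1$, $n_2=n$, $g_1=1/2$, $z_0=1/2$, and $\psi_1$ is the identity. Then $\psi_1(U_1)=Z_1\in g_1\Z$ in every configuration. On the event $|e_2|\le\vartheta g_1$, which has probability at least $1-1/T$, we have $\psi_2(U_2)=Z_2$ as before. All spiking probabilities lie in $[1/5,4/5]$, and $s=n+1$. The competitor is unchanged.

\paragraph{Proof of (iii).}
Let $\beta=0.9$, $\tau=1/5$, $m=3$ and $n=\lceil d_T^{-1/2}\rceil$. A neuron $h$ spikes with probability $1/2$. Put $V=2X_{h,t-3}-1$. Each of $n$ children spikes at time $t-2$ with probability $(1+\beta V)/2$. Let $U$ be the average of their spins $2X_{j,t-2}-1$. Each of $N$ further neurons spikes at time $t-1$ with probability $1/2+\beta U^3/6$. Finally, neuron $i$ spikes at time $t$ with probability
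\[
\frac12+\frac\tau2\big(3\beta^2U-2\beta^3V\big).
\]
Thus $s=n+1$ and $|a^*|_1=\tau(3\beta^2+2\beta^3)=0.7776$. All spiking probabilities lie in $[1/20,19/20]$.

We exhibit a space-time decomposition. A child copies $h$ with probability $\beta$, and otherwise tosses a fair coin. With probability $\beta/3$, each of the $N$ further neurons draws three children uniformly with replacement and spikes if the product of their spins is $1$. Otherwise it tosses a fair coin. With probability $|a^*_x|$, neuron $i$ copies $X_x$ if $a_x^*>0$ and $1-X_x$ if $a_x^*<0$. With the remaining probability it tosses a fair coin. So $\bar m\le0.9$ and all delays are at most $3$. Since $0.9\,e^{0.09}<1$, Assumption \ref{A3} holds with $\theta=0.03$.

Let $\tilde a$ equal $3\tau/(\beta N)$ on the $N$ further neurons at delay $1$, and $0$ elsewhere. Then $|\tilde a|_1=2/3<|a^*|_1$. Up to an additive constant, $f_{\tilde a}$ equals $\tau U^3/2$ plus a noise of variance $O(1/N)$. Writing $U=\beta V+e$ and using $V^2=1$, we get
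\[
U^3=3\beta^2U-2\beta^3V+3\beta Ve^2+e^3 .
\]
Given $V$, the variable $e$ is an average of $n$ independent, centered, bounded variables. So $|e|\le2$ and $\E e^4=O(n^{-2})=O(d_T)$. This gives \eqref{shadow} and completes the proof. \qed

\end{document}
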